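\documentclass{amsart}
\usepackage{amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{theonn}{Theorem I}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Si}{\mathbb{S}^1}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Rectangles in plane separating continua]
{An elementary proof that plane separating continua inscribe rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 54F15; Secondary 55M25}

\keywords{square peg problem, inscribed rectangle, plane continua, divergence theorem.}

\begin{abstract}
Morales-Fuentes and Villanueva-Segovia showed, by means of shape theory and Steenrod homology, that every planar copy of a plane separating continuum contains the four vertices of a rectangle. We give a short proof in which the rectangle is found using a continuous choice of argument, polynomial approximation and the divergence theorem. It applies to every compact set that separates the plane.
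\end{abstract}

\maketitle

\section{Introduction}

The square peg problem, posed by Toeplitz in 1911, asks for four points forming a square on an arbitrary Jordan curve. For sufficiently regular curves one can even find rectangles of any prescribed proportions. This was proved by Greene and Lobb for smooth curves~\cite{GreeneLobb} and by Asano and Ike for rectifiable ones~\cite{AsanoIke}.

Without regularity, the basic result is Vaughan's: every Jordan curve contains the vertices of some rectangle, see~\cite[p.~71]{Vaughan}. He recorded the midpoint and the length of each chord, and observed that a curve with no rectangle would produce an embedded projective plane in $\Rset^3$. Later refinements show that all but at most four points of the curve are vertices of such rectangles~\cite{Schwartz} and, through Floer homology, that the angles between their diagonals fill a set of positive measure~\cite{GLmeasure}.

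Morales-Fuentes and Villanueva-Segovia took up the same question for plane continua. After settling the locally connected case in~\cite{Moravilla}, they proved in~\cite{Source} that separating the plane is enough, whatever the local structure may be.

\begin{theonn}[Main result]
Let $X$ be a plane separating continuum and let $\gamma:X\to\Rset^2$ be any embedding. Then $\gamma(X)$ contains the four vertices of a rectangle.
\end{theonn}

Their proof, the only earlier one we know of, glues two copies of the second symmetric product of $X$ and determines the shape of the resulting space. It then computes its first Steenrod homology group, in cases according to the number of components of $\Rset^2\setminus X$, and excludes an embedding into $\Rset^3$ by Steenrod--Sitnikov duality.

The proof given here needs none of these steps. We keep Vaughan's function, but we study only its image $K$ in the upper half-space. Put the origin in a bounded component of the complement of $X\subseteq\Cset$. A parity argument shows that $K$ separates the origin from infinity. On the other hand, if there is no rectangle, then the \emph{product} of the two endpoints of a chord is a well defined function on $K$. This function never vanishes, and at height zero it equals $z^2$. By the divergence theorem, a set that carries such a function cannot separate the origin from infinity.

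The tools are classical. The parity argument is of the Borsuk--Ulam type familiar from table theorems such as~\cite{Livesay}. Lemma~\ref{flux} is a case of the Leray--Schauder continuation principle~\cite{LeraySchauder}, which we prove directly with the integral that Heinz used to define the degree~\cite{Heinz}. Even powers of the difference of two points, viewed as functions of an unordered pair, appear in Hugelmeyer's work on rectangles~\cite{Hugelmeyer}. The exponent in $z^2$ plays the part that $2$-torsion plays in~\cite{Source}. What we add is the use of the product of the endpoints, which makes these tools applicable to $X$ itself, with no comparison to a model space.

Section~\ref{sec:prelim} fixes the notation and proves the calculus lemma. Section~\ref{sec:main} contains the two halves of the argument. In Section~\ref{sec:concl} we deduce Theorem~I and close with a remark and a question on the size of the rectangle.

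\section{Preliminaries}\label{sec:prelim}

We identify $\Rset^2$ with $\Cset$ and $\Rset^3$ with $\Cset\times\Rset$. We write $H=\Cset\times[0,\infty)$ for the closed upper half-space and $o=(0,0)$ for its origin. If $K\subseteq H$ is compact, the components of $H\setminus K$ are open in $H$ and path connected.

\subsection{Plane separating sets and the inscription property}

Rectangles are always nondegenerate. A subset of $\Cset$ \emph{admits an inscribed rectangle} if it contains the four vertices of one. As in~\cite{Source}, a compact set $X\subseteq\Cset$ \emph{inscribes rectangles} if $\gamma(X)$ admits an inscribed rectangle for each embedding $\gamma:X\to\Cset$. We call $X$ \emph{plane separating} if $\Cset\setminus X$ is disconnected or, equivalently, has a bounded component.

\begin{rem}\label{invariance}
Borsuk's separation theorem states that a compact set $X\subseteq\Cset$ is plane separating if and only if some continuous map $X\to\Si$ is not homotopic to a constant (\cite{Borsuk}, see also~\cite[Chapter~VI]{HW}). Hence, if $X$ is plane separating, so is every embedded copy $\gamma(X)$. We use this only to pass from one embedding to all of them.
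\end{rem}

\subsection{Vaughan's function}

\begin{definition}
Let $X\subseteq\Cset$ be compact. Its \emph{space of chords} is the compact set
\[
C(X)=\{(m,v)\in\Cset^2: m+v\in X \text{ and } m-v\in X\}.
\]
\emph{Vaughan's function} is the map $\V:C(X)\to H$ given by $\V(m,v)=(m,|v|)$. We denote its image by $K(X)$.
\end{definition}

\begin{rem}\label{Vau}
If $\V(m,v)=\V(m,w)$ and $w\neq\pm v$, then $m\pm v$ and $m\pm w$ are the endpoints of two different diameters of a circle. They are therefore the vertices of a rectangle inscribed in $X$.
\end{rem}

\subsection{A consequence of the divergence theorem}

\begin{lemma}\label{flux}
Let $P:\Rset^3\to\Cset$ be a smooth function with $P(z,0)=z^2$ for all $z\in\Cset$. If $P$ has no zero on the compact set $K\subseteq H$, then the component $W$ of $H\setminus K$ that contains $o$ is unbounded.
\end{lemma}

\begin{proof}
Take $\varepsilon>0$ with $|P|>\varepsilon$ on $K$, and a smooth function $\varphi:\Cset\to[0,\infty)$ with $\varphi(0)>0$ and $\varphi(w)=0$ for $|w|\geq\varepsilon$. Write $P=P_1+iP_2$ and consider the vector field
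\[
F=(\varphi\circ P)\,\nabla P_1\times\nabla P_2 .
\]
It is divergence free, because $\nabla P_1\times\nabla P_2$ is divergence free and $\nabla(\varphi\circ P)$ is at each point a linear combination of $\nabla P_1$ and $\nabla P_2$.

Put $G=F$ on $W$ and $G=0$ on $H\setminus W$. Since $F$ vanishes near $K$, every point of $H$ has a neighborhood in $H$ on which $G\equiv F$ or $G\equiv0$. So $G$ is smooth and divergence free on $H$. If $W$ were bounded, the divergence theorem on a large half-ball would give
\[
\int_{\Cset}G_3(z,0)\,dx\,dy=0,
\]
where $G_3$ is the vertical component of $G$ and $z=x+iy$. However, the Jacobian of $z\mapsto z^2$ is $4|z|^2$, so the integrand is $4|z|^2\varphi(z^2)$ if $(z,0)\in W$, and $0$ otherwise. It is thus nonnegative, and positive for all small $z\neq0$, a contradiction.
\end{proof}

\section{Main Results}\label{sec:main}

In the next two propositions $X\subseteq\Cset\setminus\{0\}$ is a nonempty compact set. Then $o\notin K(X)$, and we let $W(X)$ be the component of $H\setminus K(X)$ that contains $o$.

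\subsection{Sets that surround the origin}

\begin{proposition}\label{bounded}
If $0$ lies in a bounded component $U$ of $\Cset\setminus X$, then $W(X)$ is bounded.
\end{proposition}

\begin{proof}
Let $f(z)=\dist(z,X)$ for $z\in U$ and $f(z)=-\dist(z,X)$ for $z\notin U$. This function is continuous, since $\partial U\subseteq X$, and its zero set is $X$.

Suppose that $W(X)$ is unbounded. The part of $H$ outside a large ball about $o$ is connected and misses $K(X)$, so it lies in $W(X)$. Hence there is a path $(m_t,r_t)$, $t\in[0,1]$, in $H\setminus K(X)$ from $o$ to a point $(p,0)$ with $p\notin U\cup X$. Note that $f(0)>0>f(p)$. Define
\[
\Phi(t,s)=f(m_t+r_te^{is})+i\,f(m_t-r_te^{is}),\qquad (t,s)\in[0,1]\times[0,\pi].
\]
As the path avoids $K(X)$, the function $\Phi$ has no zero. Its domain is convex, so $\Phi=|\Phi|e^{i\theta}$ for a continuous real function $\theta$.

Passing from $s=0$ to $s=\pi$ exchanges the real and imaginary parts of $\Phi$. Therefore
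\[
\theta(t,0)+\theta(t,\pi)\in\tfrac{\pi}{2}+2\pi\Zset ,
\]
and by continuity this sum does not depend on $t$. For $t=0$ and $t=1$ we have $r_t=0$, so $\Phi(t,s)$, and hence $\theta(t,s)$, does not depend on $s$. It follows that $2\theta(0,0)=2\theta(1,0)$ as real numbers. Thus $\Phi(0,0)=(1+i)f(0)$ and $\Phi(1,0)=(1+i)f(p)$ have the same argument, which contradicts $f(0)>0>f(p)$.
\end{proof}

\subsection{Sets that admit no inscribed rectangle}

\begin{proposition}\label{unbounded}
If $X$ admits no inscribed rectangle, then $W(X)$ is unbounded.
\end{proposition}

\begin{proof}
Let $\rho=\dist(0,X)>0$. The function $(m,v)\mapsto v^2/|v|$, taken to be $0$ when $v=0$, is continuous on $C(X)$. By Remark~\ref{Vau} it is constant on the fibers of $\V$. Since $C(X)$ is compact, $\V$ is a quotient map onto $K(X)$, so this function equals $g\circ\V$ for a continuous $g:K(X)\to\Cset$.

By the Weierstrass theorem, $g$ is a uniform limit of polynomials in the three real coordinates, with complex coefficients. As $|v|$ is bounded on $C(X)$, one of these polynomials $Q$ satisfies
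\begin{equation}\label{eq:approx}
\bigl|\,v^2-|v|\,Q(m,|v|)\,\bigr|<\rho^2\qquad\text{for all }(m,v)\in C(X).
\end{equation}
Set $P(z,r)=z^2-r\,Q(z,r)$, so that $P(z,0)=z^2$. For $(m,v)\in C(X)$, inequality~\eqref{eq:approx} says that $P(m,|v|)$ differs by less than $\rho^2$ from
\[
m^2-v^2=(m+v)(m-v).
\]
This is a product of two points of $X$, so its modulus is at least $\rho^2$. Hence $P$ has no zero on $K(X)$, and Lemma~\ref{flux} applies.
\end{proof}

\begin{theorem}\label{compact}
Every compact plane separating set $X\subseteq\Cset$ admits an inscribed rectangle.
\end{theorem}

\begin{proof}
Translate $X$ so that $0$ lies in a bounded component of its complement. Then $W(X)$ is bounded by Proposition~\ref{bounded}, so $X$ admits an inscribed rectangle by Proposition~\ref{unbounded}.
\end{proof}

\section{Conclusions and further questions}\label{sec:concl}

If $X$ is compact and plane separating, then so is $\gamma(X)$ for any embedding $\gamma:X\to\Cset$, by Remark~\ref{invariance}. Applying Theorem~\ref{compact} to $\gamma(X)$ completes the proof of the main result, with no use of connectedness:

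\begin{theonn}
All compact plane separating sets, and in particular all plane separating continua, inscribe rectangles.
\end{theonn}

The same argument also bounds the size of the rectangle.

\begin{rem}
If a bounded component of the complement of a compact set $X\subseteq\Cset$ contains an open disk of radius $\rho$, then $X$ admits an inscribed rectangle of area at least $\rho^2$.

To see this, center the disk at $0$ and suppose that all inscribed rectangles have smaller area. It suffices to find a smooth $Q$ satisfying~\eqref{eq:approx}, for then $W(X)$ is both bounded and unbounded, as before. For each $k\in K(X)$ choose $(m,w)\in\V^{-1}(k)$ and put $q_k=w^2/|w|$, with $q_k=0$ if $w=0$. The rectangle in Remark~\ref{Vau} has area $|v^2-w^2|$, so $\bigl|v^2-|v|q_k\bigr|<\rho^2$ on $\V^{-1}(k)$. By compactness of $C(X)$, this inequality persists on $\V^{-1}(N_k)$ for some open neighborhood $N_k$ of $k$ in $\Rset^3$. Take finitely many smooth functions $\psi_k\geq0$, supported in the respective sets $N_k$, with sum $1$ on $K(X)$. Then $Q=\sum\psi_kq_k$ satisfies~\eqref{eq:approx} by the triangle inequality.
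\end{rem}

We have not tried to optimize the constant. Can $\rho^2$ be replaced by $2\rho^2$? The circle shows that this would be best possible. Our argument does not prescribe the proportions of the rectangle, so it does not answer the question raised in~\cite{Source} of whether plane separating continua inscribe squares.

\end{document}
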